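# Exact moving dark solitons in ferromagnetic chains with first- and second-neighbor interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the discrete anisotropic ferromagnetic chain with first- and second-neighbor exchange carries dark solitons that move without radiation. No continuum approximation is made. For arbitrary couplings and carrier wave number, shallow solitons exist under explicit nonresonance and nondegeneracy conditions. For every background amplitude, black and gray solitons exist on an open set of couplings and wave numbers. Near the planar nearest-neighbor chain they are linearly asymptotically stable in the moving frame, and they are spectrally stable in the whole chain if and only if an explicit inequality holds. The usual envelope criterion is neither necessary for their existence nor sufficient for their stability.

## I. Introduction

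Solitary waves in magnetic chains have a long history [1], and most of their theory rests on continuum equations. On the lattice a moving wave can resonate with spin waves, so the continuum picture does not decide whether it exists. For the anisotropic chain with first- and second-neighbor exchange, Primatarowa and Kamburova [2] derived a nonlinear Schrödinger (NLS) equation for wide, weak envelopes. They found dark solitons when its dispersion and nonlinearity coefficients obey $b_kg_k>0$, and supported their stability by simulations.

In nearest-neighbor chains, solitons on a precessing background have been studied by continuum approximations and simulations [3,4], including a formal Korteweg–de Vries (KdV) reduction [5]. Exact periodic waves [6] and stationary solitons [7] of the lattice are known, and moving solitons have been found numerically [7]. Polarized waves joining the two poles were reported in a related spin model [8]. In discrete NLS equations the wave number $\pi/2$ is known to be special for bright travelling waves [9], while numerical and asymptotic studies find pinned dark solitons unstable near the continuum limit [10]. The closest rigorous results concern Fermi–Pasta–Ulam chains. There, monotone fronts exist at large amplitude [11], and solitary waves are stable in the long-wave limit [12], in the high-energy limit [13] and in the integrable Toda case [14]. We know of no earlier existence or stability proof for moving dark solitons of the spin chain.

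In the present paper we give such proofs for the full lattice equations. Theorem 1 treats general couplings and wave numbers by the method of Friesecke and Pego [12]. Theorem 2 gives solitons of full depth, starting from a scalar front akin to those of [11]. Theorem 3 settles their linear stability at every amplitude. It uses weighted norms as in [12,15] and a virial identity modeled on those for KdV-type equations [16]. A homotopy argument removes the need for a small amplitude or an explicit profile.

## II. Hamiltonian of the system

We take the Hamiltonian of [2] on an infinite chain, with arbitrary real couplings:

$$H=-\sum_n\sum_{r=1}^2\Big[\frac{J_r}{2}(S_n^+S_{n+r}^-+S_n^-S_{n+r}^+)+\tilde J_rS_n^zS_{n+r}^z\Big]-A\sum_n(S_n^z)^2 .\tag{1}$$

Put $\tau=St$, $S_n^+/S=u_ne^{i(kn-\omega\tau+At)}$ and $s_n=\sqrt{1-|u_n|^2}$. The quasiclassical equations of motion, Eq. (4) of [2], become

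$$\dot u=is\,\mathcal Cu+i(\omega-\mathcal Zs)u,\tag{2}$$

$$(\mathcal Cu)_n=\sum_rJ_r(e^{irk}u_{n+r}+e^{-irk}u_{n-r}),\qquad(\mathcal Zs)_n=\sum_r\tilde J_r(s_{n+r}+s_{n-r})+2As_n .$$

Let $J(q)=\sum_rJ_r\cos rq$ and $\tilde J(q)=A+\sum_r\tilde J_r\cos rq$. The envelope coefficients of [2] are

$$v_g=-2J'(k),\qquad b_k=-J''(k),\qquad g_k=J(k)-\tilde J(0).$$

Fix $0<\theta<\pi/2$ and set $\rho=\sin\theta$, $\omega=-2g_k\cos\theta$. Every constant of modulus $\rho$ then solves (2). This is the background, and its amplitude may be any number in $(0,1)$.

Linearize with $u=\rho+p\cos\theta+iw$, where $p,w$ are real. The Fourier components $e^{iqn}$ obey $\dot p=-iRp+2Pw$ and $\dot w=-iRw-2Qp$, with

$$P=\sum_rJ_r\cos rk\,(1-\cos rq),\qquad Q=P\cos^2\theta+\rho^2[J(k)-\tilde J(q)],\qquad R=2\cos\theta\sum_rJ_r\sin rk\sin rq .$$

The spin-wave frequencies are therefore

$$\Omega_\pm(q)=R\pm2\sqrt{PQ}.\tag{3}$$

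They are all real exactly when

$$P(q)Q(q)\ge0\quad\text{for all real }q.\tag{4}$$

This is the standard test for modulational stability on a lattice [17]. Since $4PQ=2b_kg_k\rho^2q^2+O(q^4)$, the envelope criterion is only its long-wave part.

A travelling wave $u_n=\varphi(x)$, $x=n-v\tau$, solves (2) if

$$F\equiv v\varphi'+is\,\mathcal C\varphi+i(\omega-\mathcal Zs)\varphi=0,\qquad x\in\mathbb R .\tag{5}$$

## III. Soliton solutions

Let $b_kg_k>0$ and choose a sign in $v_d=\pm\rho\sqrt{2b_kg_k}$. The corresponding branch of (3) has phase velocity

$$\Omega(q)/q=v_0-\beta q^2+O(q^4),\qquad v_0=v_g\cos\theta+v_d ,$$

which defines $\beta$. Set

$$\Gamma=\frac32v_g-\frac{g_k}{b_k}\frac{db_k}{dk}-\frac{3v_d\cos\theta}{\rho^2}.$$

**Theorem 1.** *Let the couplings, $k$ and $\theta$ satisfy $b_kg_k>0$, $v_0\beta\Gamma\ne0$ and*

$$(v_0q-R)^2\neq4PQ\quad\text{for all real }q\ne0.\tag{6}$$

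*For every small $\epsilon>0$, Eq. (5) has a solution with $v=v_0+\beta\epsilon^2$ and, uniformly in $x$,*

$$s(x)=\cos\theta+\frac{3\beta}{\Gamma}\,\epsilon^2\,\mathrm{sech}^2\frac{\epsilon x}{2}+o(\epsilon^2).$$

*As $|x|\to\infty$, $|\varphi|\to\rho$ and $(\arg\varphi)'\to0$. The soliton is dark if $\beta\Gamma>0$, and is a hump on the background if $\beta\Gamma<0$.*

*Proof.* Write $s=\cos\theta+\sigma$, $\varrho=\sqrt{1-s^2}$, $\varphi=\varrho\exp(i\int_0^x\chi)$ and $\Phi_r(x)=rk+\int_x^{x+r}\chi$. Separating modulus and phase and integrating the first equation once, we see that (5) holds if

$$v\sigma=-\sum_rJ_r\int_{x-r}^x\big[\varrho(x')\varrho(x'+r)\sin\Phi_r(x')-\rho^2\sin rk\big]dx',$$

$$v\chi=\mathcal Zs-\omega-\frac s\varrho\sum_rJ_r\big[\varrho(x+r)\cos\Phi_r(x)+\varrho(x-r)\cos\Phi_r(x-r)\big].$$

For $U=(\sigma,\chi)$ this reads $vU=LU+N(U)$, with $N$ at least quadratic. The right side preserves even functions, and $L$ has the smooth, bounded, even symbol

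$$L(q)=\begin{pmatrix}R/q&-2\rho^2P/q^2\\-2Q/\rho^2&R/q\end{pmatrix},$$

whose eigenvalues are $\Omega_\pm/q$.

On constant $U$, the right side is the increment of $f(s,k)=\big(-\tfrac12(1-s^2)v_g,\,-2sg_k\big)$. The Jacobian $f'=L(0)$ has the simple eigenvalue $v_0$, with eigenvector $e=(1,-v_d/(b_k\rho^2))$ and spectral projection $\Pi$. First-order perturbation theory gives $\Pi f''[e,e]=(e\cdot\nabla_{s,k}v_0)\,e$. Using $dv_g/dk=2b_k$ and $dg_k/dk=-v_g/2$, this equals $\Gamma e$.

Put $U=\epsilon^2V(X)$ with $X=\epsilon x$. Then $V=G_\epsilon N_\epsilon(V)$, where $G_\epsilon$ has symbol $\epsilon^2[v-L(\epsilon q)]^{-1}$ and $N_\epsilon$ is the rescaled $\epsilon^{-4}N$. Uniformly in $q$,

$$G_\epsilon(q)=G_0(q)+O(\epsilon^2),\qquad G_0(q)=\frac{\Pi}{\beta(1+q^2)}.\tag{7}$$

To see this, fix a small $q_1>0$. For $|\epsilon q|\le q_1$, one eigenvalue of $v-L(\epsilon q)$ is $\beta\epsilon^2(1+q^2)+O(\epsilon^4q^4)$, with projection $\Pi+O(\epsilon^2q^2)$, and the other stays away from zero. For $|\epsilon q|\ge q_1$ the inverse is bounded, by (6) and because $\det[v_0-L(q)]\to v_0^2$ at infinity. There both $G_\epsilon$ and $G_0$ are $O(\epsilon^2)$.

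The map $N_\epsilon$ is built from smooth pointwise functions, and from shifts and averages over distances $O(\epsilon)$. These shifts and averages are contractions on the algebra $H^1$, and they tend to the identity in norm as maps $H^1\to L^2$. Hence, on bounded sets of $H^1$, $N_\epsilon$ is bounded in $C^1$ with values in $H^1$. It also tends to $N_0(V)=\frac12f''[V,V]$ in $C^1$ with values in $L^2$. Since $G_0$ maps $L^2$ to $H^1$, (7) gives $G_\epsilon N_\epsilon\to G_0N_0$ in $C^1$ on bounded sets of $H^1$.

The limit equation is solved by $V_0=(3\beta/\Gamma)\,\mathrm{sech}^2(X/2)\,e$. Its linearization is the identity minus a compact operator. A kernel element has the form $h(X)e$ with $h-h''=3\,\mathrm{sech}^2(X/2)h$, and the only decaying solutions are multiples of the odd function $[\mathrm{sech}^2(X/2)]'$. The linearization is thus invertible on even functions. The contraction principle gives solutions $V_\epsilon\to V_0$ in $H^1$. ∎

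The hypotheses hold on large parts of the Brillouin zone. Take $\tilde J_1=\tilde J_2=0$ and $\lambda=-4J_2\cos2k/b_k$. At $\theta=\pi/2$ we have $R=0$ and

$$\frac{4PQ}{q^2}=v_0^2\,\frac{\sin^2(q/2)+\lambda\sin^4(q/2)}{(q/2)^2}.$$

Since $\sin^2x+\frac13\sin^4x<x^2$ for $x\ne0$, condition (6) holds whenever $\lambda<1/3$, and $\beta$ has the sign of $v_d$. Both facts persist for $\theta$ near $\pi/2$. One sign of $v_d$ then gives dark solitons, unless $\Gamma$ vanishes at $\theta=\pi/2$. For $J_2=A=0$ that value of $\Gamma$ is $4J_1\sin k$, so every $k\in(0,\pi)$ other than $\pi/2$ is covered.

The envelope regime behaves differently. At $\theta=0$ and $v=v_g$, the function $(vq-R)^2-4PQ$ equals $-b_k^2q^4+O(q^6)$ near zero, and it is positive for large $q$ if $v_g\ne0$. For $b_kv_g\ne0$ the sign change survives at small $\theta$ and $v$ near $v_g$. Weak moving NLS dark solitons therefore always resonate with some spin wave.

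We now turn to solitons of full depth. Call the following parameter set the *base point*:

$$J_1=1,\qquad J_2=\tilde J_1=\tilde J_2=A=0,\qquad k=\pi/2.\tag{8}$$

Define $c$ and $\kappa>0$ by

$$c=\frac{2\sin\theta}{\theta},\qquad\frac{\sinh\kappa}{\kappa}=\frac{\tan\theta}{\theta},$$

and fix $\eta,\eta_1$ with $0<2\eta<\eta_1<\kappa$.

**Theorem 2.** *Let $0<\theta<\pi/2$ be arbitrary.*

*(a) At the base point, (5) has a black soliton $\varphi=\sin\psi$ with velocity $v=c$. The function $\psi$ is smooth and odd, $\psi'>0$, and $\psi(\pm\infty)=\pm\theta$.*

*(b) For all five couplings and $k$ near (8), and all small $\delta$, it continues smoothly to a solution $(\varphi,v)$ with*

$$\varphi(-x)=-\overline{\varphi(x)},\qquad\varphi(x)=\pm\rho e^{\pm i\delta}+O(e^{-\eta_1|x|})\quad(x\to\pm\infty).$$

*The central value $\varphi(0)=iB$ takes every sufficiently small imaginary value, including zero.*

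*(c) The same holds near $J_2=1$, $J_1=\tilde J_1=\tilde J_2=A=0$, with $k$ near $\pi/4$ or $3\pi/4$. The unperturbed profile is $\sin\psi(x/2)$, with velocity $2c$ or $-2c$ respectively.*

*Proof.* Let

$$Df(x)=f(x+1)-f(x-1),\qquad Kf(x)=\int_{x-1}^{x+1}f,$$

so that $D=\partial_xK$. At the base point, (2) is $\dot u=-sDu$. Real solutions $u_n=\sin\Psi_n$ with $|\Psi_n|<\pi/2$ obey

$$\dot\Psi=-D\sin\Psi .\tag{9}$$

It therefore suffices for (a) to solve $c\psi=K\sin\psi$.

*The profile.* The map $\psi\mapsto c^{-1}K\sin\psi$ preserves the class of odd nondecreasing functions bounded by $\theta$. It also preserves their order on $x\ge0$, because $Kf(x)=\int_{|x-1|}^{x+1}f$ for odd $f$ and $x\ge0$.

Choose $0<\epsilon<\theta$ with $(\sin\epsilon/\epsilon)^2\ge\sin\theta/\theta$. Let $\psi_0=\epsilon\sin\epsilon x$ for $|x|\le\pi/(2\epsilon)$, extended by constants. On $x\ge0$ we have $\psi_0\ge\epsilon\sin\epsilon x$. Hence $K\psi_0\ge2(\sin\epsilon/\epsilon)\psi_0$ on $[0,\pi/(2\epsilon)]$, and by monotonicity also beyond. Moreover $\sin\psi_0\ge(\sin\epsilon/\epsilon)\psi_0$ on $x\ge0$.

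Thus $c^{-1}K\sin\psi_0\ge\psi_0$ on $x\ge0$, and the iterates increase there to a fixed point $\psi$. It is smooth by the equation. Its limit $m\in(0,\theta]$ at $+\infty$ satisfies $cm=2\sin m$, so $m=\theta$.

From now on write $y=\sin\psi$, $a=\cos\psi$ and $a_0=\cos\theta$. Then

$$c\psi'=Dy=K(a\psi').\tag{10}$$

If $\psi'$ vanished at one point, (10) would make it vanish within distance one, and hence everywhere. So $\psi'>0$.

For the decay, note that $2a_0\sinh\eta_1/\eta_1<c$. Choose $x_1>1$ so that $\bar a=a(x_1-1)$ satisfies the same inequality, and $C$ so that $\psi'\le Ce^{-\eta_1x}$ on $[x_1-1,x_1]$. By (10), the number $m'=\sup_{x\ge x_1-1}(\psi'-Ce^{-\eta_1x})_+$ satisfies $cm'\le2\bar am'$. Hence $m'=0$, and $\psi'=O(e^{-\eta_1|x|})$.

*Nondegeneracy.* The operator $T=c^{-1}\sqrt a\,K\sqrt a$ on $L^2(\mathbb R)$ has a symmetric kernel $T(x,x')$, which is positive for $|x-x'|<1$ and zero otherwise. By (10) it fixes the positive function $\phi=\sqrt a\,\psi'$. Therefore

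$$\|f\|^2\mp\langle f,Tf\rangle=\frac12\iint T(x,x')\phi(x)\phi(x')\Big|\frac{f(x)}{\phi(x)}\mp\frac{f(x')}{\phi(x')}\Big|^2dx\,dx'.$$

It follows that

$$\|T\|=1,\qquad\ker(1-T)=\mathrm{span}\,\phi,\qquad\ker(1+T)=\{0\}.\tag{11}$$

Let $X_0$ be the space of continuous functions with norm $\sup e^{\eta_1|x|}|f|$, and let $X_1=\{f:f,f'\in X_0\}$. On $X_0$ we have $\|a_0K\|\le2a_0\sinh\eta_1/\eta_1<c$, and $(a-a_0)K$ is compact by the Arzelà–Ascoli theorem. So $c-aK$ is Fredholm of index zero on the odd functions. By (11) its kernel in $X_0$ is spanned by the even function $a\psi'$. Hence $c-aK$ and $c-Ka=a^{-1}(c-aK)a$ are invertible on odd functions.

*Continuation.* Put

$$\varphi=y\cos\delta+i\rho\sin\delta+ap+iw,$$

with $p$ odd and $w$ even, both real and in $X_1$. The limits of $\varphi$ have modulus $\rho$, so they solve (5). Consequently $F$ is a smooth map of $(p,w,v)$ and the parameters into $X_0$, with even real part and odd imaginary part. At the base point its derivative is

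$$(p,w,\hat v)\mapsto a\big\{[(c-Ka)p]'+\hat v\psi'\big\}+i(c-aK)w' ,$$

where $\hat v$ is the increment of $v$.

This map is bijective. Given the value $f_1+if_2$, integration forces $\hat v=(2\theta)^{-1}\int f_1/a$. The primitive of $f_1/a-\hat v\psi'$ from $-\infty$ is then odd and lies in $X_1$, and inverting $c-Ka$ gives $p\in X_1$. The function $w'=(c-aK)^{-1}f_2$ is odd, so it has a unique even primitive in $X_1$.

The implicit function theorem now gives the family. At the base point $\partial_\delta F=0$, so $\partial_\delta\varphi=i\rho$ and $B$ can replace $\delta$ as a parameter. This proves (b).

For (c), rescale $x$ by 2. The unperturbed equation is the one just solved, up to the sign of $v$. The remaining terms are bounded shifts with small coefficients, so the same argument applies. ∎

## IV. Stability of the dark solitons

Let $z$ solve the linearization of (2) about a soliton of Theorem 2(b). After time $1/v$ the soliton has advanced by one site, so stability is governed by the map

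$$\mathcal M:\ z_n(0)\mapsto z_{n+1}(1/v).$$

We regard it as an operator on $(\mathrm{Re}\,z,\mathrm{Im}\,z)$ and complexify. Besides $\ell^2$, we use the moving norm

$$\|z\|_\tau^2=\sum_ne^{2\eta(n-v\tau)}|z_n|^2,$$

and write $\ell^2_\eta$ for the space with norm $\|\cdot\|_0$. Translation of the soliton and change of its depth give two solutions,

$$z^{(1)}=\varphi',\qquad z^{(2)}=\partial_\delta\varphi-i\varphi-\tau(\partial_\delta v)\varphi'.$$

The second comes from differentiating the family $e^{-i\delta}\varphi$, whose limit at $+\infty$ is fixed. Both have finite moving norm.

**Theorem 3.** *Let $0<\theta<\pi/2$ be arbitrary. Let the parameters be sufficiently close to (8) and $\delta$ sufficiently small. There are $C,\gamma>0$ for which the following hold.*

*(a) For every $z(0)\in\ell^2_\eta$ there are constants $\xi_1,\xi_2$ with*

$$\|z-\xi_1z^{(1)}-\xi_2z^{(2)}\|_\tau\le Ce^{-\gamma\tau}\|z(0)\|_0,\qquad\tau\ge0.$$

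*(b) On $\ell^2$, the map $\mathcal M$ has no spectrum outside the unit circle if and only if (4) holds.*

*(c) At the base point, the black soliton is nonlinearly asymptotically stable under real perturbations. Let $\Psi$ solve (9) with $\Psi_n(0)=\psi(n)+p_n$, where $\epsilon=\|p\|_{\ell^2}+\|p\|_0$ is small. Then, for some $\xi_\infty=O(\epsilon)$ and all $\tau\ge0$, the difference $\Psi_n-\psi(n-c\tau-\xi_\infty)$ is at most $C\epsilon$ in $\ell^2$ and at most $C\epsilon e^{-\gamma\tau}$ in $\|\cdot\|_\tau$.*

*Proof.* We use the following fact twice. Suppose the coefficients of a finite-range linear lattice equation differ from constants by $O(e^{-\eta_1|x|})$, and let $\mathcal M^\infty$ be the map for those constants. By Duhamel's formula, $\mathcal M-\mathcal M^\infty$ is compact on $\ell^2$ and on $\ell^2_\eta$, and is bounded from $\ell^2$ to $\ell^2_\eta$. By the analytic Fredholm theorem, outside any disc containing the spectrum of $\mathcal M^\infty$, the spectrum of $\mathcal M$ consists of isolated eigenvalues of finite multiplicity.

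*Step 1: reduction to one scalar equation.* At the base point, put $z=ap+iw$ with $a=a(n-c\tau)$. The linearized equation splits into

$$\dot p=-D(ap),\qquad\dot w=-aDw.\tag{12}$$

If $w$ solves the second equation, then $Dw$ solves the first. Also $D$ is invertible on $\ell^2_\eta$, since its symbol $2i\sin(q+i\eta)$ has no real zero. The two equations therefore have similar maps, and it suffices to study the second.

Embed it in the family

$$\dot w=-\mu aDw,\qquad0\le\mu\le1,$$

keeping $a$ and $c$ fixed, and call the maps $\mathcal M_\mu$. On $\ell^2_\eta$, the symbol of $\mathcal M_\mu^\infty$ has modulus at most $\exp(-\eta+2a_0\sinh\eta/c)<1$. So the spectrum of $\mathcal M_\mu$ on or outside the unit circle consists of isolated eigenvalues.

*Step 2: the unit circle.* We claim that $\mathcal M_\mu$ has no eigenvalue on the unit circle, except for the eigenvalue 1 at $\mu=1$, whose eigenvectors are the multiples of $\rho-y$.

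An eigenvalue $e^{i\nu}$ with $\nu$ real gives a solution $w_n=e^{i\nu c\tau}W(n-c\tau)$. Here $W$ is $C^1$, $e^{\eta x}W$ is bounded and square integrable, and

$$Y\equiv W'-i\nu W=\frac\mu c\,aDW.\tag{13}$$

Thus

$$\Big(\partial_x-i\nu-\frac{\mu a_0}{c}D\Big)W=\frac\mu c(a-a_0)DW=O(e^{-\eta_1|x|-\eta x}).$$

The operator on the left has symbol $i\,d(q)$, where $d(q)=q-\nu-(2\mu a_0/c)\sin q$. We have $\mathrm{Im}\,d\ne0$ for $0<|\mathrm{Im}\,q|<\kappa$, and $d'>0$ on the real axis. So $d$ has exactly one zero $q_*$ in $|\mathrm{Im}\,q|<\kappa$, and it is real and simple.

Invert the Fourier transform along $\mathrm{Im}\,q=\eta$, and shift the contour to $\mathrm{Im}\,q=-\eta$. This is allowed because $2\eta<\eta_1$. The result is

$$W=W_-e^{iq_*x}+O(e^{\eta x}),\qquad x\to-\infty,$$

for some constant $W_-$. Now consider the flux

$$I(x)=\mathrm{Im}\Big[W(x)\overline{W(x+1)}-\int_{x-1}^xW(x')\overline{Y(x'+1)}\,dx'\Big].$$

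Differentiation gives $I'=\mathrm{Im}\,[Y\,\overline{DW}]$, which vanishes by (13). Since $I(+\infty)=0$,

$$0=I(-\infty)=-|W_-|^2\,d'(q_*)\sin q_* .$$

Hence $W_-=0$ or $\sin q_*=0$.

If $W_-=0$, then $W$ decays at both ends. Multiply (13) by $2c\overline W\tan\psi$, take the real part and integrate. As $y$ is increasing, (10) gives

$$c\int\frac{\psi'|W|^2}{\cos^2\psi}=2\mu\,\mathrm{Re}\int[y(x+1)-y(x)]\,\overline{W(x)}\,W(x+1)\le\mu\int(Dy)|W|^2=\mu c\int\psi'|W|^2 .$$

Since $\psi'>0$, and $\cos\psi<1$ for $x\ne0$, this forces $W=0$.

If $\sin q_*=0$, then $\nu=q_*$ and $e^{i\nu}=\pm1$. The function $U=e^{-i\nu x}W$ obeys $cU'=\pm\mu aKU'$, so $f=U'/\sqrt a\in L^2$ satisfies $f=\pm\mu Tf$. By (11), either $f=0$, or $\mu=1$, the sign is plus and $U'\propto y'$. Since $U(+\infty)=0$, we get $U=0$ or $U\propto\rho-y$. Finally, $\rho-y$ does solve the equation at $\mu=1$, by (10). The claim follows.

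*Step 3: homotopy.* At $\mu=0$ the map is a pure shift, of norm $e^{-\eta}<1$. For $\mu<1$ the unit circle lies in the resolvent set, by Step 2. The spectral projection for its exterior is therefore continuous in norm, and it vanishes at $\mu=0$. So it vanishes for all $\mu<1$. An isolated eigenvalue of $\mathcal M_1$ outside the circle would persist for $\mu$ slightly below 1, so there is none.

The eigenvalue 1 of $\mathcal M_1$ is algebraically simple. Indeed, the two equations (12) are mutually adjoint, and $\psi'$ solves the first. Hence $\sum_n\psi'(n-c\tau)w_n$ is conserved. This functional is bounded on $\ell^2_\eta$ and positive on $\rho-y$, which excludes a Jordan chain.

Thus, at the base point, $\mathcal M$ has the eigenvalue 1 with multiplicity two on $\ell^2_\eta$. The rest of its spectrum lies in a disc of radius less than one.

*Step 4: proof of (a).* The operator $\mathcal M$ depends continuously in norm on the parameters. Near the base point it therefore has a two-dimensional spectral subspace belonging to eigenvalues near 1, and the remaining spectrum stays in a smaller disc. At $\tau=0$ the solutions $z^{(1)},z^{(2)}$ are independent, since at the base point they equal $y'$ and $i(\rho-y)$. They satisfy

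$$\mathcal Mz^{(1)}=z^{(1)},\qquad\mathcal Mz^{(2)}=z^{(2)}-\frac{\partial_\delta v}{v}\,z^{(1)}.$$

So they span that subspace, and both eigenvalues remain exactly at 1. Powers of $\mathcal M$ decay exponentially on the complementary spectral subspace, which proves (a).

*Step 5: proof of (b).* Multiply $z$ by $e^{-i\delta h(n-v\tau)}$, where $h$ is smooth and equals $\pm1$ for $\pm x\ge1$. The limits of the coefficients are now those of the linearizations about $\rho$ and $-\rho$. These coincide, because (2) is odd in $u$.

By (3), the spectrum of $\mathcal M^\infty$ on $\ell^2$ consists of the numbers $\exp[iq-i\Omega_\pm(q)/v]$. It is essential spectrum, so it also belongs to $\mathcal M$. If (4) fails, part of it lies outside the unit circle.

If (4) holds, any spectral point $\zeta$ with $|\zeta|>1$ has an eigenvector $z\in\ell^2$, and

$$z=\sum_{j\ge0}\zeta^{-j-1}(\mathcal M^\infty)^j(\mathcal M-\mathcal M^\infty)z .$$

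Near the base point, $\mathcal M^\infty$ has spectral radius less than one on $\ell^2_\eta$, so the series also converges in $\ell^2_\eta$. Then $\zeta$ is an eigenvalue on that space, contrary to Step 4.

*Step 6: proof of (c).* The functional $\Lambda_\tau p=\sum_n[\rho+y(n-c\tau)]p_n$ is bounded in the moving norm and positive on $\psi'$. It is conserved by the first equation (12). By Step 3, solutions of that equation with $\Lambda_\tau p=0$ decay exponentially in the moving norm.

Write $\Psi=\tilde\psi+p$, where $\tilde\psi=\psi(n-c\tau-\xi(\tau))$. Fix $\xi$ by $\Lambda_\tau p=0$, using the implicit function theorem; then $\xi(0)=O(\epsilon)$. As long as $|\xi|+\|p\|_{\ell^2}\le\epsilon_1$, with $\epsilon_1$ small,

$$\dot p=-D(ap)+\dot\xi\tilde\psi'+\mathcal R,\qquad\|\mathcal R\|_\tau\le C\epsilon_1\|p\|_\tau .$$

The constraint gives $\Lambda_\tau(\dot\xi\tilde\psi'+\mathcal R)=0$, and hence $|\dot\xi|\le C\epsilon_1\|p\|_\tau$. Duhamel's formula and Gronwall's inequality yield $\|p\|_\tau\le C\epsilon e^{-\gamma\tau}$, after decreasing $\gamma$. In particular $\xi=O(\epsilon)$.

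The quantity $E=\sum_n(\cos\tilde\psi-\cos\Psi-p\sin\tilde\psi)$ is comparable to $\|p\|^2_{\ell^2}$, because $\theta<\pi/2$. Since $D$ is antisymmetric,

$$\dot E=-c\sum_n\tilde\psi'\big(\sin\Psi-\sin\tilde\psi-p\cos\tilde\psi\big)+\dot\xi\sum_n\tilde\psi'\,p\cos\tilde\psi .$$

As $\psi'\le Ce^{2\eta x}$, we get $|\dot E|\le C\|p\|_\tau^2$, and therefore $\|p\|_{\ell^2}\le C\epsilon$. For $\epsilon\ll\epsilon_1$ these bounds keep the solution in the assumed region for all $\tau\ge0$. Finally, $\xi$ converges exponentially to a limit $\xi_\infty$, which proves (c). ∎

Criterion (4) is easy to apply. We have

$$P=(1-\cos q)\big[b_k\cos^2(q/2)+J_1\cos k\,\sin^2(q/2)\big].$$

For $\tilde J_1=\tilde J_2=0$ we also have $Q=P\cos^2\theta+\rho^2g_k$. If $b_kg_k\ne0$, then (4) is equivalent to

$$b_kg_k>0\quad\text{and}\quad b_kJ_1\cos k\ge0.\tag{14}$$

Indeed, small $q$ requires the first inequality. If the second fails, $P$ changes sign at a point where $Q\ne0$. If both hold, $P$ and $Q$ never have opposite signs.

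Consider the chain simulated in [2], with $J_1=1$, $J_2>0$ and $\tilde J_r=A=0$. Near the base point, the solitons of Theorem 2 behave as follows.

- For $k\ge\pi/2$ they are spectrally stable. This persists under anisotropies with $|\tilde J_1|+|\tilde J_2|+|A|<-J(k)$, since $P\le0$ and $Q\le0$ there.
- For $0<\cos k<J_2|\cos2k|$ they are unstable on $\ell^2$, although $b_kg_k>0$.
- For $J_2|\cos2k|<\cos k<4J_2|\cos2k|$ they exist, on an unstable background, although $b_kg_k<0$ and the envelope equation predicts only bright solitons.

## V. Conclusion

We have proved that moving dark solitons exist as exact solutions of the discrete ferromagnetic chain. For general couplings and wave numbers, the envelope criterion yields exact shallow solitons once the conditions of Theorem 1 are added. Black and gray solitons exist at every background amplitude, on open sets of parameters with either weak or dominant second-neighbor exchange. In the weak case we have determined their linear stability: they are asymptotically stable in the moving frame, and (4) is necessary and sufficient for spectral stability in the whole chain.

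The parameter neighborhoods in Theorems 2 and 3 depend on the amplitude, and we have not estimated their size. Nonlinear stability is proved only for real perturbations at the base point. The stability of the solitons in Theorems 1 and 2(c) remains open, as does a rigorous treatment of scattering on defects.
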